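# Glassy freezing of Anderson insulators by arbitrarily weak interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lattice electrons with site disorder $W$ and infinite-range random interactions of strength $V$. We prove that if the one-particle states at the Fermi level are exponentially localized, then replica symmetry is broken for every sufficiently small $V>0$, at all positive temperatures below a constant times $V^2/W$. This holds in any dimension, at fixed hopping, for the exact Gibbs state of the interacting system. On graphs of large coordination we also prove that the glass persists where the one-particle states are extended.

---

Electrons in strongly disordered conductors relax slowly, and in silicon inversion layers this behavior begins on the metallic side of the metal-insulator transition [1]. A theory of it must decide when hopping melts the frozen charge pattern. Mean-field treatments without localization find a metallic glass [2,3], which melts at a hopping $t_G$ that stays finite as $W\to\infty$ [2].

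Dobrosavljević, Tanasković and Pastor [4] argued that localization changes this to $t_G\sim W$. They derived a replica instability criterion, $V^2\sum_j\mathbb E\chi_{ij}^2=1$, and evaluated the compressibilities $\chi_{ij}$ for noninteracting electrons, in the atomic limit and numerically on a Bethe lattice. Müller, Strack and Sachdev [5] added a scaling analysis and argued that any infinite-range random interaction makes localized fermions glassy. Neither argument controls the feedback of the interaction on $\chi_{ij}$. The instability comes from levels within about $V^2/W$ of the Fermi energy, and second-order interaction effects are just as large. Rigorous results on replica symmetry breaking (RSB) are known for classical spins [6,7,8] and for spins in a transverse field [9]. In the latter case the glass disappears once the field exceeds a constant times $V$ [10].

Two questions therefore remain. (1) Does the instability survive an exact treatment of the interaction when $V\ll t$? (2) Can the glass reach the regime of extended states? We prove that (a) it survives throughout the exponentially localized regime, and (b) it reaches extended states at large coordination number. The first statement, Theorem 2 below, is our main result.

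We use the Hamiltonian of Ref. [4], with the infinite-range couplings of Ref. [5], on a graph with $N$ sites and coordination at most $z$:

$$
H=-t\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+\mathrm{h.c.})+U\sum_i n_{i\uparrow}n_{i\downarrow}+\sum_i(\varepsilon_i-\mu)\,\delta n_i+\sum_{i<j}V_{ij}\,\delta n_i\,\delta n_j .
$$

Here $t,U\ge0$, and $\delta n_i=n_i-\nu$ with a fixed background $\nu\in[0,2]$. The $\varepsilon_i$ and the $V_{ij}=V_{ji}$ are independent centered Gaussians of variances $W^2$ and $V^2/N$, and $V_{ii}=0$. We also allow spinless electrons. The Gibbs state at temperature $T=1/\beta>0$ is $\rho$, its expectation is $\langle\cdot\rangle$, and the disorder average is $\mathbb E$. Define

$$
m_i=\langle\delta n_i\rangle,\qquad \chi_{ij}=-\frac{\partial m_i}{\partial\varepsilon_j},\qquad \Gamma_{ij}=\langle\delta n_i\delta n_j\rangle-m_im_j,\qquad \mathcal Q_N=\frac{\mathbb E\operatorname{Tr}\Gamma^2}{N^2}.
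$$

The overlap $N^{-1}\sum_i\delta n_i^{(1)}\delta n_i^{(2)}$ of two replicas has thermal variance $N^{-2}(\operatorname{Tr}\Gamma^2+2m^{T}\Gamma m)$, whose average is at least $\mathcal Q_N$. We say that **RSB occurs** if $\liminf_{N\to\infty}\mathcal Q_N>0$. In all proofs we set $W=1$.

*Glass transition.* We first replace the saddle-point criterion by an exact inequality for the interacting system.

**Theorem 1.** *Fix $T,V,W>0$. If $\mathcal Q_N\to0$ along a sequence of graphs, then along that sequence, for every $s>0$,*

$$
\mathcal M(s):=\limsup_N\frac1N\sum_i\mathbb E\big[\chi_{ii}\,\mathbf 1(\chi_{ii}\ge s)\big]\le\frac{4}{V^2s}. \tag{1}
$$

The stability condition of Ref. [4] would give (1) with 1 in place of 4. As in Refs. [6,9], we compare a Gaussian integration by parts with an a priori bound. We make the comparison on the most compressible sites only.

*Proof.* Write $\partial_i=\partial/\partial\varepsilon_i$. The free energy satisfies $\partial_iF=m_i$ and $\partial F/\partial V_{ij}=m_im_j+\Gamma_{ij}$. By Duhamel's formula and Hölder's inequality, its derivatives of any fixed order are bounded uniformly in $N$ and in the disorder. Also $0\le\chi\le\beta\Gamma$ as matrices, so $\operatorname{Tr}\chi^2\le\beta^2\operatorname{Tr}\Gamma^2$. Exchanging derivatives gives, for $i\neq j$,

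$$
\frac{\partial\chi_{ij}}{\partial V_{ij}}=-\chi_{ii}\chi_{jj}-\chi_{ij}^2+m_j\partial_i\chi_{ij}+m_i\partial_j\chi_{ij}-\partial_i\partial_j\Gamma_{ij}. \tag{2}
$$

Fix $0<s'<s$ and a smooth function $w$ with values in $[0,1]$, equal to 0 below $s'$ and to 1 above $s$. Put

$$
w_i=w(\chi_{ii}),\qquad a=\frac1N\sum_iw_i\chi_{ii},\qquad Y=-\frac1N\sum_{i\ne j}w_iw_jV_{ij}\chi_{ij}.
$$

Integrate $\mathbb EY$ by parts in $V_{ij}$ and insert (2). In the last three terms, integrate by parts again in $\varepsilon_i$ and $\varepsilon_j$. Apart from $w_iw_j\chi_{ii}\chi_{jj}$, every summand then contains an undifferentiated $\chi_{ij}$ or $\Gamma_{ij}$, multiplied by a factor with bounded second moment. Since $\mathcal Q_N\to0$, the Cauchy–Schwarz inequality gives

$$
\mathbb EY=V^2\,\mathbb Ea^2+o(1). \tag{3}
$$

The weights depend on the couplings, so an upper bound on $Y$ must hold for all sets of sites at once. For a fixed set $\Omega$ define

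$$
J_\Omega=(-V_{ij})_{i,j\in\Omega},\qquad \lambda_\Omega=2V\sqrt{|\Omega|/N},\qquad \Phi_\Omega=\|(J_\Omega-\lambda_\Omega)_+\|_{\rm HS}.
$$

The bound $\mathbb E\lambda_{\max}(J_\Omega)\le\lambda_\Omega$ is standard for the Gaussian orthogonal ensemble [11]. By Jensen's inequality it survives removal of the diagonal.

The quantity $\Phi_\Omega$ is the Hilbert–Schmidt distance from $J_\Omega$ to the set of matrices bounded above by $\lambda_\Omega$. Hence both $\Phi_\Omega$ and $\lambda_{\max}$ are Lipschitz functions of the underlying standard Gaussians, with constant $V\sqrt{2/N}$. The Gaussian Poincaré inequality gives

$$\mathbb E\Phi_\Omega\le\sqrt N\,\mathbb E(\lambda_{\max}-\lambda_\Omega)_+\le\sqrt2\,V.$$

Gaussian concentration and a union bound give

$$\mathbb P\big(\max_\Omega\Phi_\Omega>\sqrt2V+r\big)\le2^Ne^{-Nr^2/4V^2},$$

so $\mathbb E\max_\Omega\Phi_\Omega^2\le CV^2$.

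Now take $\Omega=\{i:w_i>0\}$. The matrix $(w_i\chi_{ij}w_j)$ is positive semidefinite, is supported on $\Omega$, and has trace at most $Na$. Therefore

$$Y\le\lambda_\Omega\,a+N^{-1}\|\chi\|_{\rm HS}\,\Phi_\Omega .$$

The last term has expectation $O(\mathcal Q_N^{1/2})$. Together with (3) and Cauchy–Schwarz, this yields

$$\mathbb Ea\le(\mathbb Ea^2)^{1/2}\le\frac2V\big(\mathbb E|\Omega|/N\big)^{1/2}+o(1).$$

Thus $\mathcal M(s)^2\le4\mathcal M(s')/(V^2s')$ whenever $s'<s$. The function $\mathcal M$ is bounded and nonincreasing. Letting both arguments increase to $s$ gives $\mathcal M(s)\le\mathcal M(s-)\le4/(V^2s)$. ∎

*Local fields.* An electron at site $i$ feels the field $\phi_i=\sum_jV_{ij}\delta n_j$. Its operator norm is of order $V\sqrt N$, and we must show that large values are rare at arbitrarily low temperature.

Let $H'$ be the Hamiltonian with site $i$ deleted, and let $F'(\lambda)$ be the free energy of $H'+\lambda\phi_i$. The hopping terms at $i$ have norm at most $2t\sqrt z$, and without them $n_i$ is conserved. Hence

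$$
\Big|F(H+\lambda\phi_i)-\min_n\big[(\varepsilon_i-\mu)(n-\nu)+U\mathbf 1_{n=2}+F'(\lambda+n-\nu)\big]\Big|\le\delta, \tag{4}
$$

where $\delta=2t\sqrt z+2T$ and $n$ runs over the possible charges of the site.

**Lemma 1.** *For $|\lambda|V\le3$ and $k\ge1$, $\big(\mathbb E|F'(\lambda)-F'(0)|^k\big)^{1/k}\le C\sqrt k\,|\lambda|V$, with $C$ absolute.*

*Proof.* We use the Maurey–Pisier rotation [12]. The perturbation changes the site energies of $H'$ from $\varepsilon$ to $\varepsilon+\tilde\varepsilon\tan\vartheta_0$. Here $\tilde\varepsilon$ is an independent standard Gaussian vector and $\tan\vartheta_0=|\lambda|V/\sqrt N$.

Along $\varepsilon(\vartheta)=\varepsilon\cos\vartheta+\tilde\varepsilon\sin\vartheta$, the velocity is a standard Gaussian vector independent of the position. The gradient of the free energy has length at most $2\sqrt N$. So the change of free energy over $[0,\vartheta_0]$ has $L^k$ norm at most $C\sqrt{kN}\,\vartheta_0$. Rescaling by $1/\cos\vartheta_0$ adds at most $\lambda^2V^2N^{-1}\sum_j|\varepsilon_j(\vartheta_0)|$. ∎

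From here through the proof of Theorem 2, the graph is a periodic cube in $\mathbb Z^d$, and $t,\mu$ are fixed. We take $V$ small, $T\le V^2$, and $N$ large depending on $V$. Constants do not depend on $V,T,N$. Put $L=\ln(1/V)$. A quantity is *negligible* if it is $O(e^{-cL^2})$, and $a\lesssim b$ means $a\le L^Cb$ plus a negligible term. We write $\|X\|_\rho=\langle X^\dagger X\rangle^{1/2}$, so that $\|YX\|_\rho\le\|Y\|\,\|X\|_\rho$.

**Lemma 2.** *Except with negligible probability, $\|\phi_i\mathbf 1(|\phi_i|>VL^2)\|_\rho$ is negligible.*

*Proof.* Let $y=\phi_i/V$. By (4) and Lemma 1, except with negligible probability,

$$F(H\pm y)\ge F(H)-L. \tag{5}$$

We may also assume $\sum_jV_{ij}^2\le2V^2$ and $\max_j|V_{ij}|\le V/2$.

We need a form of the energy-entropy balance [13]. Let $\mathcal F$ be the free energy functional of $H$. For $0\le X\le1$, put $p=\langle X^2\rangle$ and $\rho_X=X\rho X/p$. The state $\tilde\rho=\rho^{1/2}X^2\rho^{1/2}/p$ has the same entropy as $\rho_X$. Since $\tilde\rho\le\rho/p$, its entropy relative to $\rho$ is at most $\ln(1/p)$. Adding the energy difference of the two states gives

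$$
\mathcal F(\rho_X)\le F(H)+T\ln\frac1p+\frac1{2p}\langle[X,[H,X]]\rangle. \tag{6}
$$

Set $r_k=2L+2k$ and $p_k=\langle\mathbf 1(y>r_k)\rangle$. We show by induction that $p_k\le e^{-k}$, the case $k=0$ being trivial. Let $X$ be the function of $y$ that is 0 below $r_k+1$, is 1 above $r_k+2$, and is linear in between. Then $p\ge p_{k+1}$.

A hop along $\langle jj'\rangle$ changes $y$ by $|V_{ij}-V_{ij'}|/V\le1$. It contributes to the double commutator only if $y>r_k$ both before and after the hop. Hence

$$
|\langle[X,[H,X]]\rangle|\le 2t\,p_k\sum_{\langle jj'\rangle}\frac{(V_{ij}-V_{ij'})^2}{V^2}\le Cp_k .
$$

Use $\rho_X$ as a trial state for $H-y$. Equations (5) and (6) give

$$p\,\big[r_k+1-L-T\ln(1/p)\big]\le Ce^{-k}.$$

If $p>e^{-k-1}$, the bracket is at least $L$, which is a contradiction for large $L$. This completes the induction. The same argument applies to $-y$, and summing the tails proves the lemma. ∎

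*High disorder – Anderson insulator.* Let $h_B$ be the one-particle Hamiltonian restricted to a cube $B$, including the term $-\mu$. We say that *the Fermi level is localized* if there are $\alpha\in(0,1)$ and $A,\xi,E_1>0$ such that, for all cubes,

$$
\mathbb E\big|(h_B-\zeta)^{-1}_{ij}\big|^\alpha\le Ae^{-|i-j|/\xi}\qquad(|\operatorname{Re}\zeta|\le E_1,\ |\operatorname{Im}\zeta|\le1). \tag{7}
$$

Distances are measured in the maximum norm. This is the usual fractional-moment condition. It holds in every dimension when $W/t$ or $|\mu|$ is large enough, and in one dimension for all parameters [14,15]. States away from the Fermi level may be extended.

**Theorem 2.** *Consider spinless electrons, or spin-1/2 electrons with $U=0$, on periodic cubes in $\mathbb Z^d$. Suppose the Fermi level is localized. There are $\theta,v_0>0$, depending only on $d$, $t/W$ and $\mu/W$, such that RSB occurs whenever*

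$$0<V\le v_0W,\qquad 0<T\le\theta V^2/W .$$

To violate (1), we show that a localized level empties within an energy interval of order $\theta V^2$ as it crosses the Fermi level. The tool is an inequality of Mazur–Suzuki and Falk–Bruch type [16]. For any Hermitian $f$,

$$
\chi_{00}\ge\frac{\operatorname{Cov}(n_0,f)^2}{T\operatorname{Var}f+\frac14\langle[f,[H,f]]\rangle}, \tag{8}
$$

where the covariance is symmetrized. To derive it, center both operators and give each pair of eigenstates of $H$ the weight $(\rho_m+\rho_n)/2$ and the frequency $\omega=E_m-E_n$. Then $\chi_{00}$ is the weighted sum of $|(n_0)_{mn}|^2\,2\omega^{-1}\tanh(\beta\omega/2)$. The double commutator is the weighted sum of $|f_{mn}|^2\,2\omega\tanh(\beta\omega/2)$. Now apply Cauchy–Schwarz and $x\coth x\le1+x\tanh x$.

We need an $f$ whose double commutator is much smaller than $V^2$. The bare occupation of the level changes at first order in $V$, so its double commutator is already of second order. We will instead encode the occupation in three nested parities and take their majority, as in a repetition code. This gives $V^3$ up to logarithms. We treat spinless electrons first.

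*The resonant level.* Let $\ell=\lceil L^2\rceil$, let $B$ be the cube of radius $40\ell$ about site 0, and put $h=h_B$ and $\Delta=1/(L|B|)$. Both $|B|$ and $1/\Delta$ are at most powers of $L$. We vary $x=\varepsilon_0$ with all other disorder fixed.

Let $h^\circ$ be $h$ with site 0 deleted. Put $e=t\sum_{j\sim0}|j\rangle$ and $u=(h^\circ)^{-1}e$. At $x_*=\mu+e\cdot u$, the matrix $h$ has the zero mode $|0\rangle+u$. Its normalized weight at the origin is $Z=1/(1+\|u\|^2)$.

Let $P_\pm=\mathbf 1(\pm h>\Delta/2)$. Call $x$ *good* if the following hold:

- $\|h\|\le L^2$, and $\langle i|e^{-\tau|h|}P_\pm|j\rangle$ is negligible for $|i-j|\ge\ell$, uniformly in $\tau\ge0$.
- The conclusion of Lemma 2 holds at every site of $B$, and $\sum_{i,j\in B}|V_{ij}|$ is negligible.

These conditions fail with negligible probability. For the kernel bound we follow Ref. [17] and integrate $e^{\mp\tau\zeta}(\zeta-h)^{-1}$ around the rectangle $\Delta/2\le\pm\operatorname{Re}\zeta\le L^2+1$, $|\operatorname{Im}\zeta|\le1$. The exponential factor has modulus at most 1. Three sides are at distance at least 1 from the spectrum, and there the resolvent decays exponentially by the Combes–Thomas bound [15]. On the fourth side, (7) gives the integrable estimate

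$$\mathbb E|(h-\zeta)^{-1}_{ij}|\le A|\operatorname{Im}\zeta|^{\alpha-1}e^{-\ell/\xi}.$$

Markov's inequality and a union bound finish the argument.

There is a constant $M$ such that, with probability at least $1/2$ over the disorder other than $x$:

1. $h^\circ$ has no eigenvalue in $[-\Delta,\Delta]$.
2. $|x_*|\le M$ and $\|u\|\le M$.
3. The values $x\in[-M-1,M+1]$ that are not good have total length at most $V^5$.

Item 1 fails with probability $O(\Delta|B|)=O(1/L)$ by the Wegner estimate [15]. For item 2, the a priori bound $\mathbb E|(h^\circ)^{-1}_{jk}|^\alpha\le C$ [14] shows that $x_*$ is bounded in probability, uniformly in $V$. So is $\|u\|$, by (7) and the identity $u_j=(x-x_*)(h^{-1})_{j0}$. Item 3 follows from Fubini's theorem and Markov's inequality.

Fix such disorder, so that $Z\ge Z_0:=1/(1+M^2)$. Fix also a good $x$ with $|x-x_*|\le V^{1/2}$. By interlacing, $h$ has exactly one eigenvalue $E_*$ in $[-\Delta,\Delta]$, and $|E_*|\le V^{1/2}$. Its eigenvector $\psi$ satisfies $P_++P_-+|\psi\rangle\langle\psi|=1$. Since $V^{1/2}\ll\Delta$, perturbation theory for separated spectral subspaces gives

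$$
\psi(0)^2=Z+o(1),\qquad E_*=(Z+o(1))(x-x_*),\qquad \langle0|P_-|0\rangle=\eta+o(1). \tag{9}
$$

Here $\eta$ is independent of $x$, and from now on $o(1)$ refers to $V\to0$.

We write $\approx$ for equality up to negligible norm, and supports are understood in the same sense. The kernel bound and (9) show that $\psi$ is supported in $|j|<\ell$.

*Particles and holes.* At negligible cost, we drop from each $\phi_j$, $j\in B$, the terms inside $B$. It then commutes with every operator $Y$ on $B$. If $\|Y\|\lesssim1$, Lemma 2 gives

$$\|\phi_jY\|_\rho\lesssim V\|Y\|_\rho. \tag{10}$$

Write $\hat A=\sum_{ij}A_{ij}c_i^\dagger c_j$ and $c(v)=\sum_jv_jc_j$. Every operator $Y$ commuted with $H$ below commutes, up to negligible error, with the hopping across the boundary of $B$. Thus

$$[H,Y]\approx[\hat h,Y]+\sum_{j\in B}\phi_j[n_j,Y]. \tag{11}$$

In expressions linear in the fields, $\approx$ refers to the coefficients. By (10), the resulting errors are negligible in $\|\cdot\|_\rho$.

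The next lemma is a thermal version of the pull-through formula of field theory.

**Lemma 3.** *If $\|X(\tau)\|\le e^{-E\tau}$ for all $\tau\ge0$, with $E\ge V$, then*

$$\|X(0)\|_\rho\lesssim E^{-1}\sup_\tau\big\|[H,X(\tau)]-\dot X(\tau)\big\|_\rho .$$

*Proof.* In the eigenbasis of $H$, $\|X\|_\rho^2=\sum_{mn}\rho_n|X_{mn}|^2$. Put $\tau_0=L^2/E$, $\omega=E_m-E_n$ and $R=[H,X]-\dot X$. Terms with $\omega<-1/\tau_0$ have $\rho_n\le e^{-\beta/\tau_0}\rho_m$, so their sum is negligible. For the others use

$$X_{mn}(0)=e^{-\omega\tau_0}X_{mn}(\tau_0)+\int_0^{\tau_0}e^{-\omega\tau}R_{mn}(\tau)\,d\tau,$$

together with $e^{-\omega\tau}\le e$ and Minkowski's inequality. ∎

For $|i|\le35\ell$, a *defect operator at $i$* is either $c(e^{-\tau|h|}P_+|i\rangle)$ or $c^\dagger(e^{-\tau|h|}P_-|i\rangle)$, with $\tau\ge0$. At $\tau=0$ we call these $b_i$ and $a_i$. They annihilate a particle and a hole, respectively, and are supported within distance $\ell$ of $i$.

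Starting from any defect operator and advancing $\tau$ gives a family with $\|\gamma(\tau)\|\le e^{-\Delta\tau}$ and $\dot\gamma=[\hat h,\gamma]$. By (11),

$$[H,\gamma]-\dot\gamma\approx R_\gamma:=\sum_{|j-i|<\ell}\phi_j[n_j,\gamma],$$

where each $[n_j,\gamma]$ is a multiple of $c_j$ or $c_j^\dagger$. We claim that

$$
\|\gamma\|_\rho\lesssim V,\qquad\quad \|\gamma\gamma'\|_\rho\lesssim V^2\quad\text{if the two sites are at least }2\ell\text{ apart.} \tag{12}
$$

The first bound is Lemma 3 with (10). For the second, advance both factors. The remainder is $R_\gamma\gamma'+\gamma R_{\gamma'}\approx R_\gamma\gamma'-R_{\gamma'}\gamma$, which is $\lesssim V^2$ by (10) and the first bound.

Let $c_*=c(\psi)$ and $n_*=c_*^\dagger c_*$. Apply Lemma 3 to $e^{-\tau E_*}c_*$ if $E_*>0$, and to $e^{\tau E_*}c_*^\dagger$ if $E_*<0$. With (9), this gives

$$
\langle n_*\rangle\lesssim V\ \text{ if }x-x_*\ge\tfrac12V^{1/2},\qquad 1-\langle n_*\rangle\lesssim V\ \text{ if }x-x_*\le-\tfrac12V^{1/2}. \tag{13}
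$$

*Three parities.* For $k=1,2,3$, let $I_k$ project onto the sites $|i|\le10k\ell$. Let $\mathcal A_k$ be the shell $\big||i|-10k\ell\big|\le2\ell$. Define $\Theta_k$ as the spectral projection above $1/2$ of

$$P_+I_kP_++P_-I_kP_-+|\psi\rangle\langle\psi| .$$

Then $\Theta_k$ commutes with $P_\pm$, and $\Theta_k\psi=\psi$. If $\big||i|-10k\ell\big|>\ell$, the kernel bound makes $|i\rangle$ an approximate eigenvector of the displayed operator, with eigenvalue 1 inside and 0 outside. For these sites $\Theta_k|i\rangle\approx I_k|i\rangle$. Since the shells are disjoint, $[\Theta_k,\Theta_{k'}]\approx0$.

Introduce the Hermitian involutions

$$S_0=1-2n_*,\qquad S_k=(-1)^{\hat\Theta_k-\operatorname{Tr}P_-\Theta_k}.$$

They commute up to negligible error, and $S_kc(v)S_k=c((1-2\Theta_k)v)$. To the same accuracy, $S_k$ anticommutes with $c_j$ inside the shell $\mathcal A_k$ and commutes with $c_j$ outside it. In particular, $[n_j,S_k]\approx0$ for $j\notin\mathcal A_k$.

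For any real symmetric $A$ commuting with $P_\pm$, normal ordering gives

$$
\hat A=\langle\psi|A|\psi\rangle\,n_*+\operatorname{Tr}P_-A+\sum_{ij}A_{ij}\big(b_i^\dagger b_j-a_i^\dagger a_j\big). \tag{14}
$$

Taking $A=\Theta_k$ shows that $S_k=S_0(-1)^{D_k}$, where $D_k=\sum_{ij}(\Theta_k)_{ij}(b_i^\dagger b_j+a_i^\dagger a_j)$ counts the defects in the range of $\Theta_k$. By (12), $\langle D_k\rangle\lesssim V^2$. Put $\Pi_k=\frac12(1-S_{k'}S_{k''})$, where $\{k,k',k''\}=\{1,2,3\}$. It follows that

$$\|S_k-S_0\|_\rho\lesssim V,\qquad\|\Pi_k\|_\rho\lesssim V. \tag{15}$$

Next, $S_k\hat hS_k-\hat h=\hat\kappa_k$ with $\kappa_k=(1-2\Theta_k)h(1-2\Theta_k)-h$. This matrix is supported in $\mathcal A_k$ and commutes with $P_\pm$. It satisfies $\kappa_k\psi=0$ and $\operatorname{Tr}P_-\kappa_k=0$. So (14) and (11) give

$$
\hat\kappa_k\approx\sum_{i,j\in\mathcal A_k}(\kappa_k)_{ij}\big(b_i^\dagger b_j-a_i^\dagger a_j\big),\qquad [H,S_k]\approx S_k\hat\kappa_k+\sum_{j\in\mathcal A_k}\phi_j[n_j,S_k]. \tag{16}
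$$

In particular, $[H,S_k]$ commutes with the other two parities up to negligible error.

We need one more estimate:

$$\|\gamma\,\Pi_k\|_\rho\lesssim V^2\qquad\text{for every defect operator }\gamma\text{ at a site of }\mathcal A_k. \tag{17}$$

Apply Lemma 3 to $\gamma(\tau)\Pi_k$. The remainder is $R_\gamma\Pi_k+\gamma[H,\Pi_k]$. The first term is $\lesssim V^2$ by (10) and (15). In the second, insert (16) for $S_{k'}$ and $S_{k''}$. The operator $\gamma$ is supported far from both of those shells, so it can be moved to the right at the cost of a sign. Each resulting term ends either in $\gamma'\gamma$, with $\gamma'$ a defect operator in another shell, or in $\phi_j\gamma$. Both are $\lesssim V^2$ by (10) and (12). This proves (17).

*Majority vote.* Let $f$ be the Hermitian part of

$$\tfrac12(S_1+S_2+S_3-S_1S_2S_3).$$

For each $k$ we have $f\approx S_k\Pi_k+S_{k'}(1-\Pi_k)$. In words, $S_k$ matters only when the other two parities disagree. The Leibniz rule and (16) give $[H,f]\approx\sum_k[H,S_k]\Pi_k$, and hence

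$$
[f,[H,f]]\approx\sum_{k=1}^3\Pi_k^\dagger\Big(2\hat\kappa_k+\sum_{j\in\mathcal A_k}\phi_j\,[S_k,[n_j,S_k]]\Big)\Pi_k .
$$

By (16) and (17), the terms with $\hat\kappa_k$ have expectation $\lesssim V^4$. By (10) and (15), each field term has expectation at most $4\|\Pi_k\|_\rho\|\phi_j\Pi_k\|_\rho\lesssim V^3$. Also $f\approx\frac12(S_2+S_3)+S_1\Pi_1$, so (15) shows that $f$ is close to $S_0$. In summary,

$$
\langle[f,[H,f]]\rangle\lesssim V^3,\qquad\|f-S_0\|_\rho\lesssim V. \tag{18}
$$

*Proof of Theorem 2.* Expand $c_0=\psi(0)c_*+b_0+a_0^\dagger$ and normal order $n_0$. Apart from $\psi(0)^2n_*+\langle0|P_-|0\rangle$, every term has a defect operator on the right or its adjoint on the left. Defect operators commute with $S_0$. So (9), (12) and (18) give, with $\bar n=\langle n_*\rangle$,

$$
\langle n_0\rangle=\eta+Z\bar n+o(1),\qquad\operatorname{Cov}(n_0,f)=-2Z\bar n(1-\bar n)+o(1). \tag{19}
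$$

Now vary $x$. The density $\langle n_0\rangle$ is smooth and nonincreasing in $x$, with derivative $-\chi_{00}$. Let $\mathcal I$ be the interval on which $(\langle n_0\rangle-\eta)/Z\in[\frac14,\frac34]$. There are good points on both sides of $x_*$ at which (13) applies. Hence $\mathcal I$ lies within $|x-x_*|\le V^{1/2}$, and

$$\int_{\mathcal I}\chi_{00}\,dx=Z/2 .$$

Let $T\le\theta V^2$ with $\theta\le1$ fixed. At good points of $\mathcal I$, Eqs. (8), (18) and (19) give, for small $V$,

$$
\chi_{00}\ge\frac{(3Z/8-o(1))^2}{(\theta+o(1))V^2}\ge s:=\frac{Z_0^2}{8\theta V^2}.
$$

The points of $\mathcal I$ with $\chi_{00}<s$ are therefore not good, and they contribute at most $sV^5=o(1)$ to the integral. Let $g$ be the standard Gaussian density. Averaging over $x$ and then over the remaining disorder, we find

$$\mathbb E\big[\chi_{00}\mathbf 1(\chi_{00}\ge s)\big]\ge\tfrac16\,Z_0\,g(M+1)$$

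for all large $N$. All sites are equivalent, and the right side of (1) equals $32\theta/Z_0^2$. With $\theta=Z_0^3\,g(M+1)/200$, inequality (1) fails along every subsequence. Hence $\liminf\mathcal Q_N>0$.

For spin 1/2 and $U=0$, carry out the construction for each spin and use $f=f_\uparrow+f_\downarrow$. The form $\langle[f,[H,f]]\rangle$ is positive semidefinite, so it is again $\lesssim V^3$. In (19), $\bar n$ and $\bar n(1-\bar n)$ become the mean and variance of $n_{*\uparrow}+n_{*\downarrow}$, and $\eta$ is doubled. An integer variable with mean in $[\frac14,\frac34]$ has variance at least $3/16$. Since now $\operatorname{Var}f\le4+o(1)$, the proof holds with $\theta/4$ in place of $\theta$. ∎

*Large coordination – extended states.* Theorem 1 also gives a criterion that does not use localization and allows any repulsion $U$.

**Theorem 3.** *There is an absolute constant $c>0$ with the following property. On any sequence of graphs of coordination at most $z$, with $U\ge0$, $|\mu|\le W$ and $0<V\le W$, RSB occurs whenever $T>0$ and*

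$$T+t\sqrt z\le cV^2/W .$$

*Proof.* Fix a site $i$ and put $x=\varepsilon_i$. The function $F+\nu x$ is concave, with slope $\langle n_i\rangle$. By (4) at $\lambda=0$, it lies within $\delta$ of a concave piecewise linear function. That function is constant to the right of its last kink $x_0$ and has slope at least 1 to the left. Since $U\ge0$,

$$|x_0-\mu|\le\max_n|F'(n-\nu)-F'(-\nu)| .$$

By Lemma 1, $|x_0|\le C$ with probability at least $1/2$, with $C$ absolute.

Concavity gives $\langle n_i\rangle\ge3/4$ at $x_0-8\delta$ and $\langle n_i\rangle\le1/4$ at $x_0+8\delta$. So $\int\chi_{ii}\,dx\ge1/2$ over this interval. Values of $\chi_{ii}$ below $s=1/(64\delta)$ contribute at most $1/4$. For $\delta\le1$ it follows that

$$\mathbb E\big[\chi_{ii}\mathbf 1(\chi_{ii}\ge s)\big]\ge\tfrac18\,g(C+8).$$

The right side of (1) is $256\delta/V^2\le512c$, so (1) fails when $c$ is small. ∎

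Consider now a random $z$-regular graph with $t=\lambda W/(z\ln z)$, where $\lambda>\sqrt{\pi/8}$ is fixed. For large $z$, Liu and Lopatto proved that the one-particle states are delocalized in an interval around zero energy [18, Theorem 1.3]. Take $\mu=0$. Theorem 3 gives RSB at all $0<T\le cV^2/2W$, provided

$$\Big(\frac{2\lambda}{c\sqrt z\,\ln z}\Big)^{1/2}\le\frac VW\le1 .$$

The left side tends to zero as $z\to\infty$. Thus an interaction much weaker than the disorder produces a glass on the extended side of the one-particle mobility edge.

We close with the consequences for the phase diagram. Fix $V$, and let $W\to\infty$ at any values of $t/W$ and $\mu/W$ for which (7) holds. By Theorem 2 the system is eventually a glass at low temperature. The melting threshold $t_G$ therefore grows at least linearly in $W$, as predicted in Ref. [4]. In one dimension, a sufficiently weak interaction produces a glass at every value of the hopping. At $\mu=U/2$ and $U\le2W$, Theorem 3 establishes the glass at small hopping in the Mott–Anderson regime, for which Ref. [4] gave only a scaling ansatz.

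The temperature scale $V^2/W$ cannot be improved in general. For spinless electrons at $t=\mu=0$ and $\nu=1/2$, the model is the Sherrington–Kirkpatrick model in a centered Gaussian field. That model is replica symmetric above the de Almeida–Thouless temperature [8], which is asymptotic to $V^2/(6\sqrt{2\pi}\,W)$ for small $V/W$.

Several parts of the proposed phase diagram remain unproved. Our results concern infinite-range interactions, with $N\to\infty$ taken at fixed $T>0$. The words "localized" and "extended" refer to the one-particle Hamiltonian, and we have not computed the conductivity of the interacting glass. We have also not proved that a metallic glass exists for arbitrarily small $V$ at fixed coordination, or that the glass is absent near a Mott transition.

**References**

[1] S. Bogdanovich and D. Popović, Phys. Rev. Lett. **88**, 236401 (2002).

[2] A. A. Pastor and V. Dobrosavljević, Phys. Rev. Lett. **83**, 4642 (1999).

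[3] I. Lovas, A. Kiss, C. P. Moca and G. Zaránd, arXiv:2009.02320.

[4] V. Dobrosavljević, D. Tanasković and A. A. Pastor, Phys. Rev. Lett. **90**, 016402 (2003); arXiv:cond-mat/0206529.

[5] M. Müller, P. Strack and S. Sachdev, arXiv:1205.4027.

[6] M. Aizenman, J. L. Lebowitz and D. Ruelle, Commun. Math. Phys. **112**, 3 (1987).

[7] F. L. Toninelli, Europhys. Lett. **60**, 764 (2002).

[8] W.-K. Chen, arXiv:2103.04802.

[9] H. Leschke, C. Manai, R. Ruder and S. Warzel, Phys. Rev. Lett. **127**, 207204 (2021); arXiv:2106.00500.

[10] C. Manai and S. Warzel, arXiv:2608.23177.

[11] K. R. Davidson and S. J. Szarek, in *Handbook of the Geometry of Banach Spaces*, Vol. 1 (North-Holland, 2001).

[12] G. Pisier, in *Probability and Analysis*, Lecture Notes in Mathematics 1206 (Springer, 1986).

[13] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Sec. 5.3.

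[14] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[15] M. Aizenman and S. Warzel, *Random Operators* (American Mathematical Society, 2015).

[16] H. Falk and L. W. Bruch, Phys. Rev. **180**, 442 (1969); M. Suzuki, Physica **51**, 277 (1971).

[17] M. Aizenman and G. M. Graf, J. Phys. A **31**, 6783 (1998).

[18] S. Liu and P. Lopatto, arXiv:2603.14230.
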